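\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\lcm}{lcm}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\numberwithin{equation}{section}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{questions}{Open questions}

\title{Counting decomposable polynomials\\ by comparing degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Von zur Gathen estimated how many polynomials of degree $n$ over a
  finite field of characteristic $p$ are compositions of two nonlinear
  ones. We give a short, self-contained proof of his Main Theorem with
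  all its constants. It compares degrees and leading terms, and needs
  neither Ritt's Second Theorem nor a decomposition algorithm. The same
  argument gives a relative error $O(q^{-1})$ over $\F_q$ for every
  composite $n\neq p^2$, including the wild degrees that he left open.
\end{abstract}

\section{Introduction}

Let $l$ be the least prime factor of a composite number $n=lm$. A count
of parameters suggests that most decomposable polynomials of degree $n$
are compositions $g\circ h$ with $\{\deg g,\deg h\}=\{l,m\}$, and that
there are about as many of them as there are such pairs, suitably
normalized. The difficulty is the lower bound. One has to show that
\emph{collisions}, in which several pairs have the same composition, are
rare.

Collisions behave differently in the \emph{tame} case, where the
characteristic $p$ does not divide $n$, and in the \emph{wild} case,
where it does. The proof by \citet{gat09} covers both, and rests on two
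substantial tools. One is an algorithm for wild decomposition, analyzed
by means of the root counts of \citet{blu04}. The other is a normal form
for Ritt's Second Theorem, built on \citet{zan93} and \citet{tor88}.
They later became papers of their own \citep{gat13,gat14}. The resulting
bounds are assembled in nine cases, and computed values of the counting
function settle some small parameters.

Here we bound the number of collisions without describing them. We fix
\emph{two} right components $h$ and $h^*$ and count the polynomials that
have both. These lie in the ring $\F_q[h]\cap\F_q[h^*]$. Few degrees
occur in this ring, so it has few elements of degree $n$
(Section~\ref{sec:dec}). This takes the place of Bluher's results in
Section~\ref{sec:equal} and of Ritt's theorem in
Section~\ref{sec:distinct}. When $p=l<m$, we also look at the degree of
the derivative. Section~\ref{sec:tame} has the upper bound and the tame
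lower bound, and Section~\ref{sec:general} finishes the proof of the
following result of \citet{gat09}. We write $n/3l^2$ for $n/(3l^2)$.

\begin{maintheorem}
  Let $q$ be a power of the prime $p$, let $n$ be composite with least
  prime factor $l$, and let $D_n$ consist of the decomposable polynomials
  of degree $n$ in $\F_q[x]$. Put
  \[
    \alpha_n=
    \begin{cases}
      2q^{l+n/l}(1-q^{-1}) & \text{if } n\neq l^2,\\
      q^{2l}(1-q^{-1})     & \text{if } n=l^2.
    \end{cases}
  \]
  \begin{enumerate}
  \item $q^{2\sqrt n}/2\le\alpha_n<2q^{n/2+2}$.
  \item $\alpha_n/2\le\#D_n\le\alpha_n(1+q^{-n/3l^2})<2\alpha_n<4q^{n/2+2}$.
  \item For $n\neq p^2$ and $q>5$, we have
    $\#D_n\ge(3-2q^{-1})\alpha_n/4\ge q^{2\sqrt n}/2$.
  \item $\#D_n\ge\alpha_n(1-2q^{-1})$, except possibly when $p=l$ and $p$
    divides $n$ exactly twice.
  \item For $p\nmid n$, we have
    $|\#D_n-\alpha_n|\le\alpha_n q^{-n/3l^2}$.
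  \end{enumerate}
\end{maintheorem}

The proof gives somewhat more (Corollary~\ref{cor:more}). The bound
in~(iv) holds for all $n\neq p^2$, which for these degrees answers a
question at the end of \citet{gat09}. Moreover, if $q$ is fixed and $n$
grows with $l=p$, then $\#D_n/\alpha_n$ converges exponentially fast to
$1-q^{1-p}/2$.

The counting problem goes back to \citet{gie88}. In the tame case,
\citet{bod09} give estimates, and \citet{zie16} obtains exact counts from
Ritt's theorems. For $n=p^2$, \citet{bla13} find the exact count by
classifying all collisions with ramification theory. These exact results
are finer than ours where they apply. We use none of them, and every fact
we need is proved below. Several ingredients are adapted from earlier
work, and we say so where they occur. The new steps are the two collision
counts in Theorems~\ref{thm:right} and~\ref{thm:intersection}, and the
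use of one set (Definition~\ref{def:UV}) to control both kinds of
collisions when $p=l$.

\section{Decompositions}\label{sec:dec}

Throughout, $F=\F_q$ has characteristic $p$, and $\deg 0=-\infty$. We
call $f\in F[x]$ \emph{decomposable} if $f=g\circ h=g(h)$ with
$g,h\in F[x]$ of degree at least $2$. For $d\ge1$ let
\[
  P_d=\{f\in F[x]\colon f\text{ is monic of degree }d\text{ and }f(0)=0\},
  \qquad \#P_d=q^{d-1}.
\]
For sets of polynomials we write
$G\circ H=\{g\circ h\colon g\in G,\ h\in H\}$. If $h$ is nonconstant,
then $g\mapsto g\circ h$ is injective.

We fix a composite $n$ with least prime factor $l$, and put
\[
  m=n/l,\quad L=\#P_l=q^{l-1},\quad M=\#P_m=q^{m-1},\quad
  \nu=\#D_n/\alpha_n,\quad \eta=q^{-\lceil n/3l^2\rceil}.
\]
All prime factors of $m$ are at least $l$. Our error terms will be
bounded by means of
\begin{equation}\label{eq:eta}
  q^{-a}\le\eta\le\min\{q^{-1},q^{-n/3l^2}\}
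  \qquad\text{for every integer } a\ge \frac{m}{3l}.
\end{equation}

Each polynomial of degree $n$ is uniquely of the form $bf+c$ with
$f\in P_n$, $b\in F^\times$ and $c\in F$, and it is decomposable exactly
when $f$ is. If $f=g\circ h\in P_n$, we can insert a linear polynomial
and its inverse between $g$ and $h$ so that $h$ becomes monic with
$h(0)=0$. Then $g$ has these two properties as well. Hence
$D_n^0=D_n\cap P_n$ satisfies $\#D_n=q(q-1)\#D_n^0$ and
\begin{equation}\label{eq:normal}
  D_n^0=\bigcup_{\substack{e\mid n\\1<e<n}}P_e\circ P_{n/e},
  \qquad
  \nu=
  \begin{cases}
    \#D_n^0/(2LM) & \text{if } m>l,\\
    \#D_n^0/(LM)  & \text{if } m=l.
  \end{cases}
\end{equation}

The first lemma is the usual calculation behind the uniqueness of tame
decompositions; see \citet{koz89} and \citet{gat90a}.

\begin{lemma}\label{lem:degree}
  Let $h,h^*\in P_d$ be distinct, and let $g,g^*\in F[x]$ have the same
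  leading term $cx^k$, where $p\nmid k$. Then
  \[
    \deg(g\circ h-g^*\circ h^*)=(k-1)d+\deg(h-h^*)>(k-1)d.
  \]
  In particular, composition is injective on $P_k\times P_d$ if $p\nmid k$.
\end{lemma}

\begin{proof}
  Up to terms of degree at most $(k-1)d$, the difference equals
  \[
    c\bigl(h^k-(h^*)^k\bigr)=c\,(h-h^*)\sum_{0\le i<k}h^i(h^*)^{k-1-i}.
  \]
  The sum has leading term $kx^{(k-1)d}\neq0$. The factor $h-h^*$ is
  nonzero and vanishes at $0$, so its degree is positive.
\end{proof}

\begin{lemma}\label{lem:count}
  Let $d\mid n$, and let $R$ be a linear subspace of $F[x]$ whose nonzero
  elements all have degree divisible by $d$. Then
  $\#(R\cap P_n)\le q^{n/d-1}$.
\end{lemma}

\begin{proof}
  Suppose that two elements of $R\cap P_n$ have the same coefficients at
  $x^d,x^{2d},\dots,x^{n-d}$. Their difference lies in $R$ and has no term
  of degree divisible by $d$, so it is zero.
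\end{proof}

\section{Equal-degree collisions}\label{sec:equal}

This section bounds the sizes of $P_m\circ P_l$ and $P_l\circ P_m$ from
below. By Lemma~\ref{lem:degree}, collisions occur in the first set only
if $p\mid m$, and in the second only if $p=l$.

For the first set we use the fact that distinct elements of $P_l$ have no
common composite of degree prime to $p$. This goes back to \citet{eng41};
see \citet[Section~4]{bea09} for more general statements.

\begin{theorem}\label{thm:right}
  Let $p\mid m$, $G\subseteq P_m$ and $H\subseteq P_l$. Then
  \[
    \#(G\circ H)\ge\#G\cdot\#H-\binom{\#H}{2}q^{m/p-1}.
  \]
\end{theorem}

\begin{proof}
  Take distinct $h,h^*\in H$ and put $R=F[h]\cap F[h^*]$. If
  $g\circ h=g^*\circ h^*$ is a nonconstant element of $R$, then $g$ and
  $g^*$ have the same leading term, and Lemma~\ref{lem:degree} forces
  $p\mid\deg g$. So all degrees in $R$ are multiples of $pl$. By
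  Lemma~\ref{lem:count}, the sets $G\circ h$ and $G\circ h^*$ share at
  most $q^{m/p-1}$ elements. Each has $\#G$ elements. The claim follows,
  since the size of a union is at least the sum of the sizes minus the sum
  of the sizes of the pairwise intersections.
\end{proof}

\begin{corollary}\label{cor:right}
  Let $m>l$, $G\subseteq P_m$ and $H\subseteq P_l$. Then
  $\#(G\circ H)\ge\#H\cdot(\#G-\eta M/2)$.
\end{corollary}

\begin{proof}
  For $p\nmid m$ this follows from Lemma~\ref{lem:degree}. Let $m=ps$, so
  that $p\ge l$. Since $\#H\le L$, the term subtracted in
  Theorem~\ref{thm:right} is at most $\#H\cdot q^{-a}M/2$, where
  \[
    a=m-s-l+1=s(p-l)+(s-1)(l-1).
  \]
  If $p>l$, then $a\ge m(1-l/p)\ge m/(l+1)$. If $p=l$, then $s\ge2$ and
  $a\ge(s/2)(l/2)=m/4$. In both cases $q^{-a}\le\eta$ by \eqref{eq:eta}.
\end{proof}

For the second set we discard a few components, after which no collision
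remains.

\begin{definition}\label{def:UV}
  When $p=l<m$, we put
  \[
    U=\{u\in P_m\colon\deg u'\ge m-m/p\},
    \qquad V=P_p\smallsetminus\{x^p\}.
  \]
\end{definition}

The equation $pj=(k-1)m+j$ in the next proof also singles out the
critical coefficient in the wild algorithm of
\citet[Section~3]{gat09}, which derives from \citet{gat90b}.

\begin{theorem}\label{thm:left}
  Let $p=l<m$.
  \begin{enumerate}
  \item $\#U\ge(1-\eta)M$.
  \item Composition is injective on $V\times U$, so that
    $\#(V\circ U)=(L-1)\#U$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (i) If $p\nmid m$, then $\deg u'=m-1>m-m/p$ for all $u\in P_m$, and
  $U=P_m$. Otherwise $m=ps$ with $s\ge2$. Then $u\in P_m$ lies outside $U$
  exactly when its coefficient at $x^{m-i}$ vanishes for all $i$ with
  $0<i<s$ and $p\nmid i$. The number of these $i$ is
  $s-\lceil s/p\rceil\ge\lfloor s/2\rfloor\ge s/3=m/(3l)$, and
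  \eqref{eq:eta} applies.

  (ii) Let $(x^p+r)\circ u=(x^p+r^*)\circ u^*$, where $u,u^*\in U$ and
  $1\le\deg r,\deg r^*<p$. It suffices to show $u=u^*$. Suppose that
  $w=u-u^*$ is nonzero. Its degree $j$ satisfies $0<j<m$, and
  \begin{equation}\label{eq:w}
    w^p=r^*\circ u^*-r\circ u.
  \end{equation}
  Thus $pj\le(p-1)m$ and $\deg w'<m-m/p$. By the definition of $U$, the
  derivatives $u'$ and $(u^*)'$ therefore have the same leading term.
  Differentiating \eqref{eq:w} gives
  \[
    (r'\circ u)\cdot u'=\bigl((r^*)'\circ u^*\bigr)\cdot(u^*)',
  \]
  so $r'$ and $(r^*)'$ have the same leading term. So do $r$ and $r^*$,
  because their degrees lie between $1$ and $p-1$. Now
  Lemma~\ref{lem:degree}, with $k=\deg r$, applies to \eqref{eq:w} and
  yields
  \[
    pj=(k-1)m+j.
  \]
  Hence $m$ divides $(p-1)j$. As $m$ has no prime factor below $p$, it
  divides $j$. This contradicts $0<j<m$.
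\end{proof}

\section{Distinct-degree collisions}\label{sec:distinct}

We next control the overlap of $P_l\circ P_m$ and $P_m\circ P_l$. For
$p\neq l$, the right component of degree $m$ can be read off from a small
part of the other decomposition.

\begin{theorem}\label{thm:intersection}
  If $p\neq l$ and $m>l$, then
  $\#\bigl((P_l\circ P_m)\cap(P_m\circ P_l)\bigr)\le\eta LM$.
\end{theorem}

\begin{proof}
  For each $f$ in the intersection, choose $g,h\in P_l$ and $u,v\in P_m$
  with
  \[
    f=g\circ u=v\circ h=h^m+\sum_{0<i<m}v_{m-i}h^{m-i}.
  \]
  Label $f$ by $h$ together with the coefficients $v_{m-i}$ for $0<i<m/l$.
  There are at most $Lq^{\lceil m/l\rceil-1}$ labels.

  The summands with $i\ge m/l$ have degree at most $(l-1)m$. So two
  polynomials with the same label differ by a polynomial of degree at most
  $(l-1)m$, and by Lemma~\ref{lem:degree} they have the same $u$. All $f$
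  with a given label thus lie in a single ring $F[u]\cap F[h]$. The
  degrees in this ring are multiples of $\lcm(l,m)$, so by
  Lemma~\ref{lem:count} there are at most $q^{\gcd(l,m)-1}$ such $f$.

  The intersection therefore has at most $q^{-a}LM$ elements, where
  \[
    a=m-\lceil m/l\rceil-\gcd(l,m)+1.
  \]
  If $l\nmid m$, then $a\ge\lfloor m/2\rfloor\ge m/3$. If $l\mid m$, then
  $a=(l-1)(m/l-1)\ge m/4$. We conclude by \eqref{eq:eta}.
\end{proof}

For $p=l$ we compare degrees of derivatives, as
\citet[Section~4]{gat09} does. With our choice of $U$ there is no overlap
left to count.

\begin{theorem}\label{thm:disjoint}
  If $p=l<m$, then $P_m\circ x^p$, $V\circ U$ and $U\circ V$ are pairwise
  disjoint.
\end{theorem}

\begin{proof}
  The polynomials in the first set have derivative $0$. Let $u\in U$ and
  $v\in V$. Then $0\le\deg v'\le p-2$, and the chain rule gives
  \begin{align*}
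    0\le\deg(v\circ u)'&\le(p-2)m+m-1<n-m,\\
    \deg(u\circ v)'&\ge p(m-m/p)=n-m.\qedhere
  \end{align*}
\end{proof}

\section{Counting tame decomposable polynomials}\label{sec:tame}

The upper bounds in this section hold in every characteristic. They come
from a geometric series, as in \citet[Section~5]{gat09}.

\begin{theorem}\label{thm:upper}
  The ratio $\nu=\#D_n/\alpha_n$ has the following properties.
  \begin{enumerate}
  \item $\nu\le1+\eta$.
  \item If $p=l<m$, then $\nu\le1-q^{1-p}/2+\eta$.
  \item If $p\nmid n$, then $\nu\ge1-\eta/2$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  If $m=l$, then $D_n^0=P_l\circ P_l$. So $\nu\le1$, with equality for
  $p\nmid n$ by Lemma~\ref{lem:degree}. From now on let $m>l$.

  (i) The sets $P_l\circ P_m$ and $P_m\circ P_l$ together contribute at
  most $2LM$ elements to the union in \eqref{eq:normal}. Put
  \[
    E=\{e\colon e\mid n,\ l<e\le\sqrt n\},\qquad c(e)=l+m-e-n/e.
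  \]
  The remaining sets are $P_e\circ P_{n/e}$ and $P_{n/e}\circ P_e$ for
  $e\in E$, each with at most $q^{-c(e)}LM$ elements. So it suffices to
  prove
  \begin{equation}\label{eq:tail}
    \sum_{e\in E}q^{-c(e)}\le\eta.
  \end{equation}
  We may assume that $E$ is nonempty, with least element $e_0$. The
  function $c$ increases strictly on the real interval $[l,\sqrt n]$ and
  takes integer values on $E$. So the sum is at most
  $2q^{-c(e_0)}\le q^{-(c(e_0)-1)}$. If $m\ge6l$, then
  \[
    c(e_0)-1\ge c(l+1)-1=\frac{m}{l+1}-2\ge\frac{2m}{3l}-2\ge\frac{m}{3l},
  \]
  and \eqref{eq:tail} follows from \eqref{eq:eta}.

  Let $m<6l$. Since $E$ is nonempty, $m$ is composite and not equal to
  $l^2$, so $l^2<m<6l$. This leaves $n=12,16,18,20,45$. In each case
  $E=\{e_0\}$. The values of $c(e_0)$ are $1,2,2,3,4$, and those of
  $\lceil n/3l^2\rceil$ are $1,2,2,2,2$. So \eqref{eq:tail} holds here too.

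  (ii) Every element of $F$ is a $p$th power, so
  $P_m\circ x^p=x^p\circ P_m$. These $M$ polynomials were counted twice
  in~(i), and $M/(2LM)=q^{1-p}/2$.

  (iii) By Lemma~\ref{lem:degree}, both $P_l\circ P_m$ and $P_m\circ P_l$
  have $LM$ elements. Theorem~\ref{thm:intersection} gives
  $\#D_n^0\ge(2-\eta)LM$.
\end{proof}

\section{Counting general decomposable polynomials}\label{sec:general}

Three cases cover all $q$ and all composite $n$.

\begin{theorem}\label{thm:lower}
  The ratio $\nu=\#D_n/\alpha_n$ is always at least $1/2$. More precisely:
  \begin{enumerate}
  \item If $p\neq l$, then $\nu\ge1-3\eta/4$.
  \item If $p=l<m$, then $\nu\ge1-q^{1-p}/2-5\eta/4$.
  \item If $n=p^2$, then $\nu\ge(1+q^{1-p})/2$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (i) For $m=l$, use Theorem~\ref{thm:upper}(iii). For $m>l$,
  Lemma~\ref{lem:degree}, Corollary~\ref{cor:right} and
  Theorem~\ref{thm:intersection} give
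  \[
    \#D_n^0\ge\#\bigl((P_l\circ P_m)\cup(P_m\circ P_l)\bigr)
    \ge LM+(1-\eta/2)LM-\eta LM=2LM(1-3\eta/4).
  \]

  (ii) Theorems~\ref{thm:disjoint} and~\ref{thm:left}(ii) give
  \begin{equation}\label{eq:three}
    \#D_n^0\ge M+(L-1)\#U+\#(U\circ V).
  \end{equation}
  By Corollary~\ref{cor:right} and Theorem~\ref{thm:left}(i), this is at
  least
  \[
    M+(L-1)(2-5\eta/2)M\ge2LM\Bigl(1-\frac1{2L}-\frac{5\eta}4\Bigr).
  \]

  (iii) Theorem~\ref{thm:right} with $G=H=P_p$ gives
  $\#D_n^0\ge L^2-\binom L2=L^2(1+L^{-1})/2$.

  It remains to see that $\nu\ge1/2$. Recall that $\eta\le1/q$. The claim
  is clear in cases (i) and~(iii). The bound in~(ii) is at least
  $1-7/(4q)\ge9/16$ for $q\ge4$, and at least $1-1/18-5/12=19/36$ for
  $q=3$. For $q=2$ we have $L=2$ and $\#V=1$, so that $\#(U\circ V)=\#U$.
  Then \eqref{eq:three} gives $\#D_n^0\ge M+2\#U\ge2M=LM$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
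  Claim~(i) follows from $2\sqrt n\le l+m\le n/2+2$ and
  $1/2\le1-q^{-1}<1$. Claim~(ii) follows from Theorem~\ref{thm:lower},
  Theorem~\ref{thm:upper}(i), \eqref{eq:eta} and claim~(i). Claim~(v)
  follows from Theorem~\ref{thm:upper}(i) and~(iii) and \eqref{eq:eta}.

  For every $n\neq p^2$, Theorem~\ref{thm:lower}(i) and~(ii) give
  \begin{equation}\label{eq:iv}
    \nu\ge1-\frac{7}{4q}>1-2q^{-1}.
  \end{equation}
  This proves~(iv), since $n=p^2$ is among the exceptions there. Finally,
  let $q>5$. Then $1-2q^{-1}\ge(3-2q^{-1})/4$, so \eqref{eq:iv} implies
  the first inequality in~(iii). The second follows from
  $\alpha_n\ge q^{2\sqrt n}(1-q^{-1})$ and
  $(3-2q^{-1})(1-q^{-1})\ge\frac{13}5\cdot\frac45>2$.
\end{proof}

We record what the argument yields beyond the Main Theorem.

\begin{corollary}\label{cor:more}
  Let $n\neq p^2$ be composite. Put $\theta=1-q^{1-p}/2$ if $p=l$, and
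  $\theta=1$ otherwise.
  \begin{enumerate}
  \item $1-\frac74q^{-1}\le\#D_n/\alpha_n\le1+q^{-1}$.
  \item $|\#D_n/\alpha_n-\theta|\le\frac54\,q^{-\lceil n/3l^2\rceil}$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  Combine Theorems~\ref{thm:upper} and~\ref{thm:lower} with
  \eqref{eq:eta} and \eqref{eq:iv}.
\end{proof}

The open questions in \citet{gat09} ask for upper and lower bounds within
a factor $1+O(q^{-1})$ when $p=l$ divides $n$ exactly twice. Part~(i)
provides them for $n\neq p^2$. Some exception is necessary, since that
paper finds $\nu=(2+q^{-2})/3$ for $n=4$ and $p=2$.

The same paper conjectures that, for fixed $q$, the ratio $\nu$ converges
as $n$ runs through the integers divisible by $p$ exactly twice, and it
proves this for $q=2$. Part~(ii) confirms the conjecture, with limit
$1-q^{1-p}/2$, under the condition $l=p$ of the example that motivates it.
For odd $p$ this condition cannot be dropped, since the limit along
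$n=2^kp^2$ is $1$.

\begin{example}
  Let $q=2$ and $n=6$. Then $U=P_3$ and $V=\{x^2+x\}$. The three sets of
  Theorem~\ref{thm:disjoint} have four elements each and exhaust $D_6^0$.
  So $\nu=12/16=\theta$. The table of lower bounds in the preprint
  \citet{gat09} lists $7/8$ here, at leaf II.B.i.b; that entry counts
  $P_m\circ x^p$ twice. The Main Theorem is not affected.
\end{example}

\begin{questions}
  Is there an efficiently computable exact formula for $\#D_n$ for all
  wild $n$? What is the true order of $\#D_n/\alpha_n-\theta$ when $p=l$
  and $p^2\mid n$?
\end{questions}

\end{document}
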